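\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bs}{\boldsymbol{\beta}^{*}}
\newcommand{\hb}{\widehat{\boldsymbol{\beta}}}
\newcommand{\tb}{\widetilde{\boldsymbol{\beta}}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\kl}{\kappa_l}
\newcommand{\ku}{\kappa_u}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Bq}{\mathbb{B}_q}

\title{Exact Minimax Accuracy of High-Dimensional Mean Regression\\ with Heavy-Tailed Errors}
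\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse mean regression can be carried out at the light-tailed rate when the errors have only two moments. How much accuracy do heavy tails cost once constants are counted? We show that asymptotically they cost nothing. We determine the minimax confidence radius over $L_q$-balls, $0\le q<2$, up to a factor $1+o(1)$, at every failure probability $e^{-t}$ with $1\le t=o(n)$. The errors may be skewed and heteroscedastic, and the covariates need only four moments and may have an unknown covariance matrix. For $s$-sparse coefficients the radius is $\sigma\{\sqrt{2s\log(p/s)}+\sqrt{2t}\}/\sqrt{n\kl}$, where $\kl$ is the lower bound on the eigenvalues of the design. It is attained by a robust aggregation procedure, which takes exponential time, and it cannot be improved even for Gaussian data. We also give an explicit leading constant for the penalized Huber estimator RA-Lasso. This convex method turns out to be exactly minimax for isotropic sub-Gaussian designs when $s\to\infty$ and $t=o(s\log(p/s))$.
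\end{abstract}

\section{Introduction}

Data with many more covariates than observations often come with errors that are skewed, heteroscedastic and heavy-tailed. If the conditional mean is the target, median regression is biased in general, while penalized least squares is accurate only with modest probability. \citet{FLW} met both difficulties by letting the threshold of the Huber loss grow with the sample size. Their main result (Theorem 3) concerns the resulting $L_1$-penalized estimator, RA-Lasso. For sub-Gaussian covariates and errors with two moments, its $L_2$ error over an $L_q$-ball of radius $R_q$, $q\le1$, is of order $\sqrt{R_q}[(\log p)/n]^{1/2-q/4}$, apart from a bias term.

This theory has since been extended in several directions. \citet{SZF} allowed errors with infinite variance. \citet{LM} and \citet{LL} obtained sub-Gaussian deviations under weak moment assumptions by median-of-means methods. \citet{MNW} reached the rate $\sqrt{\{s\log(ep/s)+t\}/n}$, with failure probability $e^{-t}$, by a convex method for errors independent of a sub-Gaussian design. \citet{ZZZW} studied first-order methods for heavy-tailed designs. All these bounds hold up to constant factors.

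Exact constants come from two other lines of work. For Gaussian errors, \citet{DJ} found the minimax risk over $L_q$-balls in the sequence model. For Gaussian errors and an isotropic Gaussian design, the value $2\sigma^2s\log(p/s)/n$ was established in probability by \citet{SC} and in expectation by \citet{GGWM}; see also \citet{Bel} for the Lasso. For heavy tails, \citet{Cat12} showed that a scalar mean can be estimated within $(1+o(1))\sigma\sqrt{2t/n}$.

Can both constants be kept at once, in sparse regression with two moments and a correlated design? We show that they can, and we find how they combine. Our main result, Theorem~\ref{thm4}, gives the minimax confidence radius over every $L_q$-ball with $q<2$. For $s$-sparse coefficients it equals
\[
(1+o(1))\,\frac{\sigma}{\sqrt{n\kl}}\Big\{\sqrt{2s\log(p/s)}+\sqrt{2t}\Big\}.
\]
For $q>0$ the two terms no longer simply add. To our knowledge, the resulting formula is new even for Gaussian errors. We also show that RA-Lasso itself is within a factor $\sqrt{\ku/\kl}$ of this radius when $s\to\infty$ and $t=o(s\log(p/s))$, where $\ku$ bounds the largest eigenvalue of the design. We do not know whether the exact radius can be reached in polynomial time in general.

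Our procedure averages sequentially updated weighted means, like the progressive mixture rules of \citet{YB} and \citet{Cat04}. High-probability versions of such rules were studied by \citet{HZC}. The new ingredient is a robust substitute for the likelihood that loses no constant and lets coefficients of different sizes be learned at different rates. It is built on nested power means, a recursion familiar from the cascades of \citet{Rue}.

The remaining sections are arranged as follows. Section~\ref{sec2} sharpens the error bound of RA-Lasso. Section~\ref{sec3} constructs the aggregation procedure and states its oracle inequality. Section~\ref{sec4} gives the matching lower bound and the main theorem. Proofs are collected in Section~\ref{sec5}.

\section{RA-Lasso estimator}\label{sec2}

We observe $n$ independent copies of $(\bx,y)$, where
\begin{equation}\label{model}
y=\bx^T\bs+\epsilon,\qquad \bx\in\mathbb R^p,\qquad \Sigma=\E\bx\bx^T.
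\end{equation}
The error may depend on the covariates. We use the following conditions.
\begin{itemize}
\item[(C1)] $\E(\epsilon\bx)=0$ and $\E(\epsilon^2\bx\bx^T)\preceq\sigma^2\Sigma$.
\item[(C2)] $\kl I\preceq\Sigma\preceq\ku I$, where $\kl>0$.
\item[(C3)] $\E(\bx^Tv)^4\le\kappa_0^4\nm v_2^4$ for all $v$.
\item[(C4)] $\E\exp(\bx^Tv)\le\exp(\kappa_1^2\nm v_2^2/2)$ for all $v$, and $\E\{\E(\epsilon^2|\bx)\}^2\le\kappa_2\sigma^4$.
\end{itemize}
Condition (C1) and the second half of (C4) hold whenever $\E(\epsilon|\bx)=0$ and $\E(\epsilon^2|\bx)\le\sigma^2$. This covers the independent errors of \citet{FLW}. Condition (C4) is used only for RA-Lasso.

Let $s\in[1,p/e]$ be the effective sparsity and let $e^{-t}$, $t\ge1$, be the failure probability. Put
\begin{equation}\label{scales}
L=\log(p/s),\qquad \lambda=\sigma\sqrt{\frac{2L}{n\kl}},\qquad \zeta=\sigma\sqrt{\frac{2t}{n\kl}},\qquad r_0=\sqrt s\,\lambda+\zeta .
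\end{equation}
For $q\in[0,2)$ we parametrize the radius of the $L_q$-ball by $s$:
\[
\Bq=\Big\{\bb:\sum_j|\beta_j|^q\le R_q\Big\},\qquad R_q=s\lambda^q .
\]
When $q=0$, $s$ is an integer and $\mathbb B_0$ is the set of $s$-sparse vectors. In all cases,
\begin{equation}\label{ideal}
\sum_j\min(\beta_j^2,\lambda^2)\le s\lambda^2\qquad\text{for }\bb\in\Bq .
\end{equation}
The exponent $q$ and the constants $\kappa$ are fixed. The letter $C$ denotes constants depending only on them, and $C_\eta$ may also depend on $\eta$. The quantities $p,s,t,\sigma$ may vary with $n$. Asymptotic statements refer to the regime
\begin{equation}\label{regime}
p/s\to\infty,\qquad (sL+t)/n\to0,\qquad\text{and } s\to\infty \text{ if } q>0 .
\end{equation}
The middle requirement says only that $r_0/\sigma\to0$.

Let $\ell_\alpha(z)=z^2$ for $|z|\le1/\alpha$ and $\ell_\alpha(z)=2|z|/\alpha-1/\alpha^2$ otherwise. RA-Lasso is any minimizer $\hb$ of
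\[
\frac1n\sum_{i=1}^n\ell_\alpha(y_i-\bx_i^T\bb)+\lambda_n\nm{\bb}_1 .
\]
We first give a finite-sample oracle inequality with an explicit leading constant.

\begin{thm}\label{thm1}
Assume (C1), (C2) and (C4), and let $0<\eta\le1/C$. For an integer $k\in[1,p]$, set
\[
U=k\log\frac{3ep}{\eta^2k}+t,\qquad \alpha=\frac1{\eta^2\sigma}\sqrt{\frac Un},\qquad \lambda_n=2(1+2\eta)\sigma\sqrt{\frac{2\ku U}{nk}} .
\]
Let $S$ be an index set with $|S|\le U$, and put $\cE^2=\nm{\bs_{S^c}}_2^2+2\sigma^2U|S|/(\kl nk)$. If $\cE^2/\sigma^2+U/n\le1/C_\eta$, then with probability at least $1-3e^{-t}$,
\[
\nm{\hb-\bs}_2^2\le(1+8\eta)\frac{\ku}{\kl}\,\cE^2+C_\eta\frac{\sigma^2U}{n}.
\]
\end{thm}

\begin{cor}\label{cor1}
Assume (C1), (C2), (C4) and $\bs\in\Bq$. With suitable tuning, each of the following holds with probability at least $1-e^{-t}$.
\begin{itemize}
\item[(a)] If $sL+t\le n/C$, then $\nm{\hb-\bs}_2\le Cr_0$.
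\item[(b)] If \eqref{regime} holds, $s\to\infty$ and $t=o(sL)$, then
\[
\nm{\hb-\bs}_2^2\le(1+o(1))\frac{\ku}{\kl}\,R_q\Big(\frac{2\sigma^2L}{n\kl}\Big)^{1-q/2}.
\]
\end{itemize}
\end{cor}

Theorem 3 of \citet{FLW} assumes that the population Huber minimizer lies in $\Bq$ for every small $\alpha$. Letting $\alpha\to0$ shows that this implies $\bs\in\Bq$, which is all we need. Their requirement that $R_q[(\log p)/n]^{1-q}$ be bounded is replaced, for $\sigma=1$, by smallness of $R_q(L/n)^{1-q/2}$. The constant in (b) comes from taking $k$ much smaller than $s$. The Huber threshold is then high enough for the bias to be negligible, and low enough for the score to have Gaussian tails at the level of the penalty.

\section{Robust aggregation}\label{sec3}

We now remove the factor $\ku/\kl$, the restriction on $t$, and condition (C4). Dividing $y$ by $\sigma$, we take $\sigma=1$ in this section. We start with a scalar inequality.

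\begin{lem}\label{lem1}
Let $a>0$, $A=(a+2)/6$ and $B=(2a+1)/6$. For every real $w$ we have $1-w+Aw^2>0$ and
\[
(1-w+Aw^2)^{-a}\le1+aw+aBw^2 .
\]
\end{lem}

The case $a=1$ underlies the influence function of \citet{Cat12}, and the limit $a\to0$ is an inequality of \citet{Del}. The coefficients match the two sides to third order, a device also used by \citet{Gil} for Pinsker-type inequalities.

Next we lift Lemma~\ref{lem1} to a tree. Fix an integer $J$ and put, for $1\le j\le J$,
\[
g_j=1-\frac j{J+1},\qquad a_j=\frac{1-g_j}{g_j},\qquad A_j=\frac{a_j+2}6,\qquad B_j=\frac{2a_j+1}6 .
\]
Let $\Omega$ be a finite set whose elements $\omega$ carry vectors $\theta=\theta(\omega)\in\mathbb R^p$. Suppose $\Omega$ has nested partitions, with cells $\Omega=\cC_0(\omega)\supset\cC_1(\omega)\supset\dots\supset\cC_J(\omega)=\{\omega\}$. Let $\pi$ be a strictly positive probability on $\Omega$. For a positive function $F$ on $\Omega$, define
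\[
F_J=F,\qquad F_{j-1}=\big\{\E_\pi(F_j^{-a_j}\mid\cC_{j-1})\big\}^{-1/a_j}.
\]
We call the number $F_0$ the \emph{nested mean} of $F$. The \emph{tilt} of $\pi$ by $F$ is the probability $\pi^F$ given by
\[
\pi^F(\cC_j\mid\cC_{j-1})=\pi(\cC_j\mid\cC_{j-1})\,(F_{j-1}/F_j)^{a_j}.
\]
The weighted code length $H_\pi(\omega)=-\sum_ja_j^{-1}\log\pi(\cC_j(\omega)\mid\cC_{j-1}(\omega))$ is nonnegative. Telescoping gives
\begin{equation}\label{code}
H_{\pi^F}(\omega)=H_\pi(\omega)+\log F(\omega)-\log F_0 .
\end{equation}
Let $M_j=\E_\pi(\theta\mid\cC_j)$, $u_j=g_j(M_j-M_{j-1})$ and $u=\sum_ju_j$. Define
\[
Q=\tfrac14uu^T+\sum_{j=1}^J\Big\{(A_j-\tfrac14)u_ju_j^T+B_j\E_\pi(u_ju_j^T\mid\cC_{j-1})\Big\},\qquad
\Phi_\pi(\omega,z)=1-u^Tz+z^TQz .
\]
The function $\Phi_\pi$ plays the role of an inverse likelihood. It is quadratic in $z$, so two moments control its expectation. The next lemma is the key step.

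\begin{lem}\label{lem2}
For every $\pi$ and every $z\in\mathbb R^p$, the function $\Phi_\pi(\cdot,z)$ is positive and its nested mean is at least one.
\end{lem}

We work on a class larger than $\Bq$. With $|\beta|_{(1)}\ge|\beta|_{(2)}\ge\cdots$ the ordered absolute entries, let
\[
\cW=\big\{\bb:\ |\beta|_{(j)}\le\lambda(s/j)^{1/\max(q,1)}\text{ for all }j>s\big\}\supset\Bq .
\]
Since $q<2$, every $\bb\in\cW$ satisfies
\begin{equation}\label{tail}
\sum_{j>\lceil s\rceil}|\beta|_{(j)}^2\le Cs\lambda^2,\qquad \sum_{j>s'}|\beta|_{(j)}^2\le\eta^2s\lambda^2\quad\text{for }s'=\lceil C_\eta s\rceil .
\end{equation}
The procedure needs two rough preliminary estimates. The first uses median-of-means with a VC argument, as in \citet{Dep}.

\begin{lem}\label{lem3}
Assume (C1)--(C3) and \eqref{regime}, and fix $\delta>0$. For large $n$, each of the following can be achieved from $\lfloor\delta n\rfloor$ observations with probability at least $1-e^{-t-2}$.
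\begin{itemize}
\item[(a)] If $\bs\in\cW$, an estimate $\tb$ with $\nm{\tb-\bs}_2\le Kr_0$, where $K\ge1$ depends only on $\delta$, $q$ and the $\kappa$'s.
\item[(b)] Given a finite set $\cN$ with diameter $O(r_0)$ and $\log|\cN|=O(sL)$, a matrix $\hS$ with $\kl I\preceq\hS\preceq\ku I$ and $|v^T(\hS-\Sigma)w|=O(r_0^3)$ uniformly over $v,w\in\cD=\mathrm{conv}(\cN-\cN)$.
\end{itemize}
\end{lem}

Fix small $\delta,\eta>0$ and a large $J$. Split the sample into parts of sizes $\lfloor\delta n\rfloor$, $\lfloor\delta n\rfloor$ and $N$. The estimator is built in three steps.

\medskip\noindent\emph{Step 1: localization.} Compute $\tb$ from the first part. Take $s'$ from \eqref{tail} and $\Delta=\eta r_0/\sqrt{s'}$. Let $\cN$ consist of the $s'$-sparse vectors of $\Delta\mathbb Z^p$ within distance $(K+2)r_0$ of $\tb$. If $\cN$ is empty, return $\tb$. Otherwise fix $\theta_0\in\cN$ and compute $\hS$ from the second part.

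\medskip\noindent\emph{Step 2: the tree.} Let $\Omega$ be the set of all tuples $\omega=(i,w_1,\dots,w_J)$, $1\le i\le J$, such that
\begin{itemize}
\item the vectors $w_j$ have disjoint supports and $\theta(\omega)=\sum_jw_j\in\cN$;
\item $w_j=0$ for $j<i$, and $\nm{w_j}_\infty\le(J+1)\lambda$ for $j>i$.
\end{itemize}
For $j\ge1$, the cell $\cC_j(\omega)$ consists of the tuples that agree with $\omega$ in $(i,w_1,\dots,w_j)$. Thus the entries of $\theta$ are disclosed in stages. The initial law $\pi_1$ has $\pi_1(\cC_j\mid\cC_{j-1})$ proportional to $\mu(w_j)$, where
\[
\mu(w)=\frac1{s'+1}\binom p{\nm w_0}^{-1}\prod_{l:\,w(l)\ne0}\frac13\,2^{-|w(l)/\Delta-\lfloor\widetilde\beta_l/\Delta\rfloor|}
\]
and $w(l)$ is the $l$th entry of $w$.

\medskip\noindent\emph{Step 3: updating.} For a law $\pi$ on $\Omega$, write $m_\pi=\E_\pi\theta$ and define
\begin{align*}
G_\pi(\omega)&=u^T\hS(\theta-\theta_0)-\tr(\hS Q),\\
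\cL_\pi(\omega)&=g_i\nm{\theta-m_\pi}_2^2-\sum_{j>i}(g_i-g_j)\nm{w_j}_2^2,\qquad D_\pi=G_\pi-\frac{\kl}2\cL_\pi .
\end{align*}
For $l=1,\dots,N$, let $z_l=\bx_l(y_l-\bx_l^T\theta_0)$ be computed from the third part. Let $\pi_l'$ be the tilt of $\pi_l$ by $\exp(D_{\pi_l})$, and let $\pi_{l+1}$ be the tilt of $\pi_l'$ by $\Phi_{\pi_l'}(\cdot,z_l)$. Return
\[
\hb^{A}=\frac1N\sum_{l=1}^Nm_{\pi_l}.
\]

The first tilt uses no new observation. It turns an inequality that holds on average over $\pi_l$ into one for the true coefficient vector. Because (C2) is applied only to this average, $\Sigma^{-1}$ never has to be estimated.

To state the oracle inequality, define for $\rho>1$
\[
\varphi_\rho(b)=\max_{0\le c\le|b|}\{c^2-\rho(c-\lambda)_+^2\},\qquad \Psi(\rho)=\sum_{j=1}^p\varphi_\rho(\beta_j^*)+\rho\zeta^2 .
\]

\begin{thm}\label{thm2}
Assume \eqref{regime}. For every small $\delta>0$ there are $\eta$ and $J$ such that, for all large $n$ and all distributions satisfying (C1)--(C3) with $\bs\in\cW$, with probability at least $1-e^{-t}$,
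\[
\nm{\hb^A-\bs}_2^2\le\inf_{\rho>1}\Psi(\rho)+C\delta r_0^2 .
\]
\end{thm}

\section{Exact minimax radius}\label{sec4}

We call \eqref{model} the \emph{Gaussian model} when $\bx\sim N(0,\kl I)$ and $\epsilon\sim N(0,\sigma^2)$ are independent. It satisfies (C1)--(C3) if $\kappa_0^4\ge3\kl^2$, which we assume from now on. Absolute values and positive parts of vectors are taken entrywise.

\begin{thm}\label{thm3}
Assume \eqref{regime} and fix $\eta\in(0,1)$. Let $v\neq0$ have $O(s)$ nonzero entries and satisfy $\nm{(|v|-\lambda)_+}_2\le\zeta$. For large $n$ and any estimator $\hb$, there is a permutation $\bs$ of $(1-\eta)|v|$ such that, in the Gaussian model,
\[
P\big(\nm{\hb-\bs}_2\ge(1-\eta)\nm{\bs}_2\big)>e^{-t}.
\]
\end{thm}

For a class $\mathcal P$ of distributions, the minimax confidence radius, or minimax quantile \citep{MVS}, is
\[
\mathcal M(\mathcal P)=\inf\Big\{\varrho:\ \text{some }\hb\text{ satisfies }\sup_{P\in\mathcal P}P(\nm{\hb-\bs}_2>\varrho)\le e^{-t}\Big\}.
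\]
Theorems~\ref{thm2} and \ref{thm3} combine to give our main result.

\begin{thm}\label{thm4}
Let $q\in[0,2)$ and assume \eqref{regime}. Let $\mathcal P$ be the class of all distributions satisfying (C1)--(C3) with $\bs\in\Bq$, or any subclass containing the Gaussian model for every $\bs\in\Bq$. Then $\mathcal M(\mathcal P)=(1+o(1))\,r$, where
\begin{equation}\label{radius}
r=\max\big\{\nm v_2:\ v\in\Bq,\ \nm{(|v|-\lambda)_+}_2\le\zeta\big\}.
\end{equation}
If $q\le1$, then $r=(1+o(1))\min(r_*,R_q^{1/q})$, where $R_0^{1/0}=\infty$ and $r_*$ is the positive solution of
\begin{equation}\label{fixed}
r_*=\zeta+\lambda\,(R_q/r_*^q)^{1/(2-q)} .
\end{equation}
\end{thm}

We close by relating Theorem~\ref{thm4} to the earlier results.
\begin{enumerate}
\item Equation \eqref{fixed} gives
\[
r_*=\sqrt s\,\lambda+\zeta\quad(q=0),\qquad r_*=\frac\zeta2+\sqrt{R_1\lambda+\frac{\zeta^2}4}\quad(q=1).
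\]
For $q=0$, the constant of \citet{SC} is recovered when $t=o(sL)$, and that of \citet{Cat12} when $sL=o(t)$. The theorem also covers the whole range between them. Heavy tails, heteroscedasticity and an unknown covariance matrix cost no more than a factor $1+o(1)$ over the Gaussian model.

\item \citet{FLW} work with failure probabilities that are polynomial in $1/p$. If $s\to\infty$, this means $t=o(sL)$. Since $\sqrt{\lfloor s\rfloor}\lambda\le r\le r_0$ by \eqref{ideal}, the exact form of their rate is
\[
\mathcal M(\mathcal P)=(1+o(1))\sqrt{R_q}\,\Big(\frac{2\sigma^2\log(p/s)}{n\kl}\Big)^{1/2-q/4}.
\]
By Corollary~\ref{cor1}(b), RA-Lasso attains it under (C4) when $\ku=\kl$.

\item The estimator $\hb^A$ settles the statistical question only. It takes exponential time, and it uses $\sigma$, $s$, $t$ and the constants in (C2)--(C3). We have not shown that RA-Lasso, or any polynomial-time method, attains \eqref{radius} when $\ku>\kl$ or when $t$ is at least of order $sL$.
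\end{enumerate}

\section{Proofs}\label{sec5}

By rescaling, we take $\sigma=1$ throughout. We write $\nm v_\Sigma^2=v^T\Sigma v$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $\tau=1/\alpha$ and $\gamma=\lambda_n/2$, and let $\psi=\ell_\alpha'/2$ be truncation at $\pm\tau$. Put $h=\bs_{S^c}$, $e_i=\epsilon_i+\bx_i^Th$, $Z=n^{-1}\sum_i\psi(e_i)\bx_i$ and $W=Z-\E Z$. The constant in the hypothesis is chosen last, so we may assume $\nm h_2\le\eta^2$. Let $\nm w_{(k)}$ be the Euclidean norm of the $k$ largest entries of $|w|$. Every other entry is at most $\nm w_{(k)}/\sqrt k$, so
\begin{equation}\label{topk}
|v^Tw|\le\nm w_{(k)}\big(\nm v_2+\nm v_1/\sqrt k\big).
\end{equation}

\emph{The score.} Let $v$ be a unit vector. By (C1), (C4) and Minkowski's inequality, $\E e^2(\bx^Tv)^2\le V:=(\sqrt{\ku}+C\eta^2)^2$ and $\E\{\E(e^2|\bx)\}^2\le C$. The Cauchy--Schwarz inequality and the sub-Gaussian moment bounds give, for $m\ge3$,
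\[
\E|\psi(e)\bx^Tv|^m\le\tau^{m-2}\E e^2|\bx^Tv|^m\le\frac{m!}2V(C\tau)^{m-2}.
\]
Since $|e-\psi(e)|\le e^2/\tau$ and $\E(e\bx)=\Sigma h$, they also give $\nm{\E Z-\Sigma h}_2\le C/\tau$. By Bernstein's inequality \citep[Proposition 2.9]{Mas},
\[
P\big(v^TW>\sqrt{2Vx/n}+C\tau x/n\big)\le e^{-x}.
\]
Apply this with $x=U$ on an $\eta^2$-net of each $k$-dimensional coordinate sphere. These nets have at most $e^{U-t}$ points in total. Apply it also with $x=3U$ on a $1/2$-net of the sphere supported on $S$, which has at most $5^{|S|}\le e^{2U}$ points. As $\tau=\eta^2\sqrt{n/U}$, with probability at least $1-2e^{-t}$,
\[
\nm W_{(k)}\le(1+C\eta^2)\sqrt{2\ku U/n}\le\gamma_0\sqrt k,\qquad \nm{W_S}_2\le C\sqrt{U/n},
\]
where $\gamma_0=\gamma(1+\eta)/(1+2\eta)$. Applying \eqref{topk} on $S^c$, we get for all $v$
\begin{equation}\label{score}
v^TZ\le v^T\Sigma h+\gamma_0\nm{v_{S^c}}_1+C_\eta\sqrt{U/n}\,\nm v_2 .
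\end{equation}

\emph{The cone.} Let $\widehat v=\hb-\bs_S$ and $v=\widehat v/\max(1,\nm{\widehat v}_2)$. Put
\[
T(v)=\frac1n\sum_i\{\psi(e_i)-\psi(e_i-\bx_i^Tv)\}\bx_i^Tv\ \ge0 .
\]
The optimality condition at $\hb$ and monotonicity of the gradient along the segment from $\bs_S$ to $\hb$ yield $T(v)-v^TZ\le\gamma(\nm{v_S}_1-\nm{v_{S^c}}_1)$. Hence, by \eqref{score},
\begin{equation}\label{basic}
T(v)+(\gamma-\gamma_0)\nm{v_{S^c}}_1\le v^T\Sigma h+\big(\gamma\sqrt{|S|}+C_\eta\sqrt{U/n}\big)\nm v_2 .
\end{equation}
In particular $\nm v_1\le\Gamma\sqrt k\nm v_2$, where $\Gamma=C_\eta(1+\cE\sqrt{n/U})$.

\emph{The curvature.} For a constant $b$ and a unit vector $w$, let $f_w=I(|e|\le\tau/2)\min\{(\bx^Tw)^2,b^2\}$. Then $\E f_w\ge\nm w_\Sigma^2-4V/\tau^2-C/b^2$. The function $f_w$ is bounded by $b^2$, is $2b$-Lipschitz in $\bx^Tw$, and vanishes when $\bx^Tw=0$. We use symmetrization, the contraction principle \citep[Theorem 4.12]{LT} and the bounded differences inequality. With Rademacher signs $\xi_i$, the nets above give $\E\nm{n^{-1}\sum_i\xi_i\bx_i}_{(k)}\le C\sqrt{U/n}$. Together with \eqref{topk}, this shows that with probability at least $1-e^{-t}$,
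\[
\sup_{\nm w_2=1,\ \nm w_1\le\Gamma\sqrt k}\Big\{\E f_w-\frac1n\sum_if_w(\bx_i,e_i)\Big\}\le C\{b(1+\Gamma)+b^2\}\sqrt{U/n}.
\]
Choose $b=b(\eta)$ large, and then $\cE^2+U/n$ small. The empirical mean of $f_w$ is then at least $(1-\eta)\nm w_\Sigma^2$ on this set, and $\tau\ge2b$. If $|e|\le\tau/2$, then $\{\psi(e)-\psi(e-a)\}a\ge\min(a^2,\tau^2/4)$. Since $\nm v_2\le1$, it follows that $T(v)\ge(1-\eta)\nm v_\Sigma^2$.

\emph{Conclusion.} Put $\Xi=(\gamma\sqrt{|S|}+C_\eta\sqrt{U/n})/\sqrt{\kl}$. Then \eqref{basic} gives
\[
(1-\eta)\nm v_\Sigma^2\le v^T\Sigma h+\Xi\nm v_\Sigma .
\]
Since $\nm h_2$ and $\Xi$ are small, $\nm v_2<1$, and so $v=\widehat v$. Expanding the square as in \citet{KLT},
\[
\nm{\hb-\bs}_\Sigma^2=\nm{v-h}_\Sigma^2\le\nm h_\Sigma^2-(1-2\eta)\nm v_\Sigma^2+2\Xi\nm v_\Sigma\le\ku\nm h_2^2+\frac{\Xi^2}{1-2\eta}.
\]
Finally, $\Xi^2\le(1+\eta)\gamma^2|S|/\kl+C_\eta U/n$, and $(1+\eta)(1+2\eta)^2/(1-2\eta)\le1+8\eta$ for small $\eta$. Dividing by $\kl$ completes the proof.
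\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
Use Theorem~\ref{thm1} with $t+2$ in place of $t$ and $S=\{j:|\beta_j^*|>\lambda\}$. By \eqref{ideal}, $|S|\le s$ and $\cE^2\le s\lambda^2\max\{1,U/(kL)\}$. For (a), take $k=\lceil s\rceil$ and a fixed $\eta$, so that $s\le U\le C(sL+t)$.

For (b), take $k=\lceil\nu s\rceil$, where $\nu\to0$ so slowly that $\nu s\to\infty$, $\nu L\to\infty$ and $t=o(\nu sL)$. Then $U/k=(1+o(1))L$, and $s\le U=o(sL)$ for large $n$. The bound becomes $(1+8\eta+o(1))(\ku/\kl)s\lambda^2$. Now let $\eta\to0$ slowly.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem1}}]
The polynomials $P_1=1-w+Aw^2$ and $P_2=1+aw+aBw^2$ have negative discriminants, so both are positive. Since $2A+2B=a+1$ and $A(2a+1)=B(a+2)$,
\[
\frac d{dw}(a\log P_1+\log P_2)=\frac{2a(a+1)AB\,w^3}{P_1P_2}.
\]
Hence $a\log P_1+\log P_2$ is smallest at $w=0$, where it vanishes.
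\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem2}}]
Put $Y_j=u_j^Tz$, $v_j=\E_\pi(Y_j^2\mid\cC_{j-1})$ and $c_j=1-\frac12\sum_{k\le j}Y_k$. Define
\[
\Phi^{(j)}=c_j^2+\sum_{k\le j}\{(A_k-\tfrac14)Y_k^2+B_kv_k\}.
\]
This function is constant on the cells of level $j$, with $\Phi^{(0)}=1$ and $\Phi^{(J)}=\Phi_\pi(\cdot,z)$. Since $A_k>1/4$, it is positive and at least $c_j^2$.

Fix a cell of level $j-1$ and condition on it. Drop the index $j$ from $a_j,A_j,B_j,Y_j,v_j$, and write $P=\Phi^{(j-1)}$, $c=c_{j-1}$, $R=P+Bv$ and $w=cY/R$. Then $\E w=0$. Moreover $w^2\le Y^2/R$, because $c^2\le P\le R$. Therefore
\[
\Phi^{(j)}=R-cY+AY^2\ge R(1-w+Aw^2).
\]
By Lemma~\ref{lem1} and the inequality $Bv/R=1-P/R\le\log(R/P)$,
\[
\E(\Phi^{(j)})^{-a}\le R^{-a}(1+aBv/R)\le R^{-a}(R/P)^a=P^{-a}.
\]
For $F=\Phi_\pi(\cdot,z)$, backward induction now gives $F_j\ge\Phi^{(j)}$ for all $j$. In particular $F_0\ge1$.
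\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem3}}]
(a) Let $k=\lceil s\rceil$ and let $\bb'$ keep the $k$ largest entries of $\bs$, so that $\nm{\bb'-\bs}_2\le Cr_0$. Form $n_0=\lceil C(sL+t)\rceil$ groups of equal size, which is of order $\delta/r_0^2\to\infty$. Let $\widehat\E$ denote the average within a group. For a $2k$-sparse unit vector $v$, consider the events
\[
|\widehat\E(y-\bx^T\bb')\bx^Tv|>K_1r_0,\qquad \widehat\E(\bx^Tv)^2<\kl/2 .
\]
By (C1)--(C3) and Chebyshev's inequality, each has probability at most $1/20$ if $K_1=K_1(\delta)$ and $n$ are large.

On a fixed support, these events are given by polynomial inequalities of degree at most two in $2k$ variables. By \citet{War}, $d\ge2k$ such polynomials have at most $(Cd/k)^{2k}$ sign patterns. There are $\binom p{2k}$ supports, so both families of events have VC dimension at most $CsL$. By the VC inequality, with probability at least $1-e^{-t-2}$, all frequencies over the groups are within $C'\sqrt{(sL+t)/n_0}$ of their probabilities. Here $C'$ does not depend on $n_0$, so we can make this at most $1/20$. Then, for every $v$, each event occurs in at most a tenth of the groups.

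Let $\tb$ be any $k$-sparse vector such that, for every $2k$-sparse unit $v$, the bound $|\widehat\E(y-\bx^T\tb)\bx^Tv|\le K_1r_0$ holds in at least nine tenths of the groups. Set $\tb=0$ if there is none. On the event above, $\bb'$ qualifies. Take $v$ proportional to $\tb-\bb'$. Some group satisfies this bound and avoids both events. Subtracting the two scores in that group gives $\kl\nm{\tb-\bb'}_2/2\le2K_1r_0$.

(b) For $v,w\in\cN-\cN$, the variable $(\bx^Tv)(\bx^Tw)$ has variance $O(r_0^4)$ by (C3). Theorem 5 of \citet{FLW} estimates a mean from $n'$ observations of variance at most $V$ within $4\sqrt{Vx/n'}$, with probability at least $1-2e^{-x}$, for $x\le n'/8$. Take $x=4\log|\cN|+t+3=O(nr_0^2)$. With the required probability, all the numbers $v^T\Sigma w$ are estimated within a known tolerance $O(r_0^3)$. Let $\hS$ be any matrix between $\kl I$ and $\ku I$ that matches all these estimates within that tolerance, or $\kl I$ if there is none. On this event $\Sigma$ qualifies, and the bound extends to $\cD$ by bilinearity.
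\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Constants in $O(\cdot)$ may depend on $\delta,\eta,J$, while $C$ does not. Note that $r_0\to0$, $nr_0^2\to\infty$ and $s/n=o(r_0^2)$.

\emph{The prior.} The weights $\mu$ sum to at most one over the $s'$-sparse grid vectors. Suppose $w$ is a restriction of some $\theta\in\cN$ to $k$ of its nonzero entries. Then $\log\binom pk\le kL+s$, and the exponents in $\mu(w)$ add up in absolute value to at most $s'+\sqrt{s'}(K+2)r_0/\Delta=O(s)$. Hence $-\log\mu(w)\le kL+O(s)$. This gives $\log|\cN|=O(sL)$. Since $i$ takes only $J$ values, it also gives
\begin{equation}\label{prior}
H_{\pi_1}(\omega)\le L\sum_j\frac{g_j}{1-g_j}\nm{w_j}_0+O(s).
\end{equation}
We condition on the first two parts of the sample and assume both conclusions of Lemma~\ref{lem3}. Let $\theta^*$ be obtained by keeping the $s'$ largest entries of $\bs$ and rounding them toward zero on the grid. By \eqref{tail}, $\nm{\theta^*-\bs}_2\le2\eta r_0$, so $\theta^*\in\cN$.

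\emph{The average of $D_\pi$ is nonnegative.} Let $d_j=M_j-M_{j-1}$. These are martingale differences, $M_J=\theta$, and $A_j+B_j=1/(2g_j)$. Therefore
\[
\E_\pi G_\pi=\sum_j\{g_j-(A_j+B_j)g_j^2\}\E_\pi d_j^T\hS d_j\ge\frac{\kl}2\sum_jg_j\E_\pi\nm{d_j}_2^2 .
\]
On the other hand, with $w_{\le j}=w_1+\dots+w_j$,
\[
\cL_\pi=\frac1{J+1}\sum_{j=1}^JI(i\le j)\big\{\nm{\theta-m_\pi}_2^2-\nm{\theta-w_{\le j}}_2^2\big\}.
\]
Both $i$ and $w_{\le j}$ are constant on $\cC_j$. Given $\cC_j$, the expression in braces has mean $\nm{M_j-m_\pi}_2^2-\nm{M_j-w_{\le j}}_2^2$. Thus
\[
\E_\pi\cL_\pi\le\frac1{J+1}\sum_j\E_\pi\nm{M_j-m_\pi}_2^2=\sum_jg_j\E_\pi\nm{d_j}_2^2,
\]
and $\E_\pi D_\pi\ge0$ follows.

\emph{The first tilt.} The vectors $u_j$ and $u=(J+1)^{-1}\sum_j(M_j-M_0)$ belong to $\cD$, so their norms are at most $2(K+2)r_0$. Also $\nm{w_j}_2^2\le s'(J+1)^2\lambda^2$ for $j>i$. Hence $D_\pi=O(r_0^2)$, uniformly in $\pi$ and $\omega$. Let $F=\exp(D_\pi)$. A Taylor expansion at each level gives $\log F_{j-1}=\E_\pi(\log F_j\mid\cC_{j-1})+O(r_0^4)$, so
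\begin{equation}\label{first}
\log F_0\ge-O(r_0^4).
\end{equation}
This tilt multiplies each transition probability by $1+O(r_0^2)$. It therefore moves each $M_j$ by $O(r_0^3)$, and $G_{\pi^F}-G_\pi=O(r_0^4)$ uniformly.

\emph{The second tilt.} Let $\omega^*$ be any fixed element of $\Omega$ with $\theta(\omega^*)=\theta^*$. By (C1), $\E z_l=\Sigma(\bs-\theta_0)$. For $v\in\cD$, conditions (C1), (C3) and Minkowski's inequality give
\[
\E(v^Tz_l)^2\le\big(\nm v_\Sigma+\kappa_0^2\nm v_2\nm{\bs-\theta_0}_2\big)^2\le v^T\hS v+O(r_0^3).
\]
The matrix $Q$ is a nonnegative combination of matrices $vv^T$, $v\in\cD$, with total weight $O(1)$. Furthermore $|u^T\Sigma(\bs-\theta^*)|\le CK\eta r_0^2$. So, with $\varepsilon=CK\eta r_0^2+O(r_0^3)$,
\[
\E\{\Phi_{\pi_l'}(\omega^*,z_l)\mid z_1,\dots,z_{l-1}\}\le1-G_{\pi_l}(\omega^*)+\varepsilon\le\exp\{-G_{\pi_l}(\omega^*)+\varepsilon\}.
\]
By Markov's inequality for the resulting supermartingale, with probability at least $1-e^{-t-2}$,
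\[
\sum_l\{\log\Phi_{\pi_l'}(\omega^*,z_l)+G_{\pi_l}(\omega^*)\}\le t+2+N\varepsilon .
\]
By \eqref{code}, \eqref{first} and Lemma~\ref{lem2},
\[
0\le H_{\pi_{N+1}}(\omega^*)\le H_{\pi_1}(\omega^*)+\sum_l\{D_{\pi_l}(\omega^*)+\log\Phi_{\pi_l'}(\omega^*,z_l)\}+O(Nr_0^4).
\]
Combining the last two displays, we obtain
\[
\frac{\kl}2\sum_l\cL_{\pi_l}(\omega^*)\le H_{\pi_1}(\omega^*)+t+CK\eta Nr_0^2+o(nr_0^2).
\]
Write $\omega^*=(i,w_1,\dots,w_J)$ and $\rho=1/g_i$. By \eqref{prior} and the convexity of the squared norm,
\begin{equation}\label{plan}
\nm{\hb^A-\theta^*}_2^2\le\frac nN\Big[\sum_{j\ge i}\Big\{(1-\rho g_j)\nm{w_j}_2^2+\frac{\rho g_j\lambda^2}{1-g_j}\nm{w_j}_0\Big\}+\rho\zeta^2\Big]+C\rho K\eta r_0^2+o(r_0^2).
\end{equation}
The total failure probability is at most $3e^{-t-2}<e^{-t}$.

\emph{The choice of $\omega^*$.} The function $\varphi_\rho(b)$ is nondecreasing in $|b|$ and nonincreasing in $\rho$, and
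\begin{equation}\label{sandwich}
\min(b^2,\lambda^2)\le\varphi_\rho(b)\le\frac\rho{\rho-1}\min(b^2,\lambda^2).
\end{equation}
By \eqref{tail}, $\inf\Psi\le\Psi(2)\le Cr_0^2$. Raising $\rho$ by $x$ increases $\Psi$ by at most $x\zeta^2$. By \eqref{sandwich}, lowering $\rho$ to $1/(2\delta)$ increases it by at most $C\delta r_0^2$. We may thus bring $1/\rho$ into $[2\delta,1-\delta]$ and round it down to the grid $\{g_j\}$. If $J\ge\delta^{-3}$, this yields a level $i$ such that $g_i\in[\delta,1-\delta]$ and $\rho=1/g_i$ satisfies $\Psi(\rho)\le\inf\Psi+C\delta r_0^2$.

For $b\ne0$, let $g(b)=\min\{1/\rho,(1-\lambda/|b|)_+\}$. The maximum defining $\varphi_\rho(b)$ is attained at $c=\min\{|b|,\lambda\rho/(\rho-1)\}$, and substitution shows that
\begin{equation}\label{dual}
\varphi_\rho(b)=(1-\rho g)b^2+\frac{\rho g\lambda^2}{1-g}\qquad\text{at }g=g(b).
\end{equation}
Place each nonzero entry $b$ of $\theta^*$ in $w_j$, where $j$ is the largest index with $g_j\ge g(b)$. Then $j\ge i$. If $j>i$, then $1-\lambda/|b|\le g_1$, that is, $|b|\le(J+1)\lambda$. So this defines an element $\omega^*$ of $\Omega$.

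Replacing $g(b)$ by $g_j$ increases the right side of \eqref{dual} by at most $\lambda^2/(\delta^3J)$. Since $|\theta^*|\le|\bs|$ entrywise, the bracket in \eqref{plan} is at most $\Psi(\rho)+s'\lambda^2/(\delta^3J)$. Choose $\eta=\delta^2/K$, which fixes a bound on $s'/s$, and then $J\ge s'/(s\delta^4)$. As $n/N\le1/(1-2\delta)$ and $\rho\le1/\delta$, the right side of \eqref{plan} is at most $\inf\Psi+C\delta r_0^2$ for large $n$. The bound $\nm{\theta^*-\bs}_2\le2\eta r_0$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $b=(b_1,\dots,b_m)$ list the nonzero entries of $(1-\eta)|v|$, and put $b_j'=\min\{b_j,(1-\eta/2)\lambda\}$. Then $\nm{b-b'}_2\le(1-\eta)\zeta$. Take $m$ disjoint blocks of $d=\lfloor p/m\rfloor$ coordinates, so that $\log d\ge L-O(1)$. Choose one location in each block, uniformly and independently. Let $\bb$ and $\bb'$ carry $b_j$ and $b_j'$, respectively, at the location in block $j$. Let $P$ and $P'$ be the joint laws of the locations and the data when the coefficient vector is $\bb$ and $\bb'$. Then
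\begin{equation}\label{KL}
\mathrm{KL}(P'\,\|\,P)=n\kl\nm{b-b'}_2^2/2\le(1-\eta)^2t .
\end{equation}

We first show that the locations cannot be found under $P'$. Fix a block $j$, reveal the other locations, and subtract their contribution from the responses. Let $\Lambda_1,\dots,\Lambda_d$ be the likelihood ratios of the $d$ possible locations against pure noise. At the true location, $\log\Lambda$ has mean $x=n\kl b_j'^2/2\le(1-\eta/2)^2L$ and variance $2x+2x^2/n=o(L^2)$. So $\Lambda\le e^{(1-\eta/2)L}$ there, with probability tending to one.

The average $d^{-1}\sum_k\Lambda_k$ is the density of the data against pure noise. It is therefore below $1/L$ with probability at most $1/L$. Hence the posterior probability of the true location tends to zero in probability, and so in mean, uniformly in $j$. Its mean equals the expected sum of the squared posterior probabilities. By Jensen's inequality, with $\E'$ denoting expectation under $P'$,
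\[
\E'\nm{\E'(\bb\mid\text{data})}_2^2=o(\nm b_2^2).
\]

Let $\mathcal F$ be the event $\nm{\hb-\bb}_2\ge(1-\eta)\nm b_2$, and let $w=|\hb|\,I(\nm{\hb}_2\le2\nm b_2)$. Outside $\mathcal F$ we have $w^T\bb\ge\eta\nm b_2^2/2$. But $w^T\bb\ge0$ always, and $\E'w^T\bb=o(\nm b_2^2)$ by the last display. Thus $P'(\mathcal F)\to1$, uniformly over estimators.

If $\zeta\le\eta\lambda/2$, then $b'=b$, and $P(\mathcal F)=P'(\mathcal F)>e^{-1}\ge e^{-t}$ for large $n$. Otherwise $t\ge\eta^2L/4\to\infty$. In that case \eqref{KL} and the data processing inequality give
\[
\log\frac1{P(\mathcal F)}\le\frac{(1-\eta)^2t+\log2}{P'(\mathcal F)}<t
\]
for large $n$. In both cases some choice of locations has the asserted property.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
Call $v$ feasible if it satisfies the constraints in \eqref{radius}. A vector with $\lfloor s\rfloor$ entries equal to $\lambda$ is feasible, so $r\ge\sqrt{s/2}\,\lambda$. A vector with the single entry $\min(\zeta,R_q^{1/q})$ is feasible as well.

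\emph{Lower bound.} Take a maximizer in \eqref{radius} and keep its $s'$ largest entries. By \eqref{tail}, its norm is still at least $(1-2\eta)r$. Theorem~\ref{thm3} gives $\mathcal M(\mathcal P)\ge(1-\eta)^2(1-2\eta)r$ for large $n$, and $\eta$ is arbitrary.

\emph{Upper bound.} If $\zeta\ge R_q^{1/q}$, then $r=R_q^{1/q}$ and the estimator $\hb=0$ suffices. Otherwise $r\ge\zeta$, so $r_0\le3r$. By Theorem~\ref{thm2}, it is enough to show that $\inf\Psi\le(1+o(1))r^2$ uniformly over $\bs\in\Bq$.

Suppose first that $\nm{(|\bs|-\lambda)_+}_2\ge\zeta$. Choose $b_0>\lambda$ such that $v=\min(|\bs|,b_0)$ satisfies $\nm{(v-\lambda)_+}_2=\zeta$. For $\rho=b_0/(b_0-\lambda)$ we have $\varphi_\rho(\beta_j^*)=v_j^2-\rho(v_j-\lambda)_+^2$. Hence $\Psi(\rho)=\nm v_2^2\le r^2$.

Suppose next that $\nm{(|\bs|-\lambda)_+}_2<\zeta$. Increase the largest entry of $|\bs|$ until the resulting vector $v$ satisfies $\nm{(v-\lambda)_+}_2=\zeta$. The function $c^2-(c-\lambda)_+^2$ is nondecreasing for $c\ge0$, so letting $\rho\downarrow1$ gives
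\[
\inf\Psi\le\sum_j\{v_j^2-(v_j-\lambda)_+^2\}+\zeta^2=\nm v_2^2 .
\]
For $q=0$, $v$ is feasible. For $q>0$, fix $\chi\in(1/2,1/q)$. If $\zeta\le s^\chi\lambda$, then $\sum_jv_j^q\le R_q+(\lambda+\zeta)^q=(1+o(1))R_q$, so $(1-o(1))v$ is feasible. If $\zeta>s^\chi\lambda$, then \eqref{ideal} and \eqref{sandwich} give
\[
\inf\Psi\le\inf_{\rho>1}\Big\{\frac{\rho s\lambda^2}{\rho-1}+\rho\zeta^2\Big\}=r_0^2=(1+o(1))\zeta^2\le(1+o(1))r^2 .
\]

\emph{The formula for $q\le1$.} A feasible $v$ satisfies $\nm v_2^2\le\lambda\nm v_1+\zeta\nm v_2$. By H\"older's inequality, it also satisfies $\nm v_1\le R_q^{1/(2-q)}\nm v_2^{(2-2q)/(2-q)}$. These two bounds give $r\le r_*$, and clearly $r\le R_q^{1/q}$.

Conversely, let $m=(R_q/r_*^q)^{2/(2-q)}$, so that $r_*=\zeta+\lambda\sqrt m$. The vector with $\lfloor m\rfloor$ entries equal to $r_*/\sqrt m$ is feasible. This settles the case $q=0$, where $m=s$, and every subsequence along which $m\to\infty$. If $q>0$ and $m$ stays bounded, then $r_*\ge\sqrt{s/2}\,\lambda$ and $s\to\infty$ force $r_*=(1+o(1))\zeta$. The vector with a single entry then gives the matching bound.
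\end{proof}

\end{document}
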